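\documentclass[reqno, 11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=2.75cm, heightrounded]{geometry}
\usepackage{fancybox}
\usepackage{mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\vep}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\mone}{\mathbf{1}}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\mcb}{\mathcal{B}}
\newcommand{\mcd}{\mathcal{D}}
\newcommand{\mcg}{\mathcal{G}}
\newcommand{\mci}{\mathcal{I}}
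\newcommand{\mcp}{\mathcal{P}}
\newcommand{\mct}{\mathcal{T}}
\newcommand{\mcv}{\mathcal{V}}
\newcommand{\msq}{\mathscr{Q}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfr}{\mathfrak{r}}
\newcommand{\mfe}{\mathfrak{e}}
\newcommand{\bV}{\overline{V}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\medskip\noindent\doublebox{\textsc{Step #1.}}\ }

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title[Stability of the Yamabe problem up to dimension 24]{Sharp quantitative stability estimates for \\ the Yamabe problem up to dimension 24}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a quantitative form of Struwe's decomposition for the Yamabe equation on every closed manifold of positive Yamabe type and dimension $n \le 24$ other than the conformal sphere. The number of bubbles is arbitrary, the Weyl tensor may vanish to any order, and the weak limit may be degenerate. Apart from the {\L}ojasiewicz term caused by a degenerate weak limit, the rate is the Euclidean one, and it is optimal on every manifold. The accompanying bounds for the concentration scales and the energy fail in each dimension $n \ge 25$.
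\end{abstract}

\maketitle

\section{Introduction}
Given a smooth closed connected Riemannian manifold $(M,g)$ of dimension $n \ge 3$, put
\[\ka = \frac{n-2}{2}, \quad p = \frac{n+2}{n-2}, \quad \alpha_n = \frac{n-2}{4(n-1)}, \quad L = -\Delta_g + \alpha_n R_g, \quad f(t) = n(n-2)|t|^{p-1}t.\]
We always assume that the Yamabe invariant of $(M,g)$ is positive. Then $\|u\| := (\int_M uLu)^{1/2}$ is a norm on $H^1(M)$, and we denote the dual norm by $\|\cdot\|_{-1}$. By a \emph{solution} we mean a solution of the Yamabe equation
\begin{equation}\label{eq:Yamabe}
Lu = f(u), \quad u \ge 0 \quad \text{on } M.
\end{equation}
A solution is smooth, and it is either positive or zero. The energy and the deficit of $u \in H^1(M)$ are
\[I(u) = \frac12 \|u\|^2 - \int_M F(u) \quad \text{and} \quad \Gamma(u) = \|Lu - f(u)\|_{-1}, \quad \text{where } F(t) = \int_0^t f.\]

The equation $-\Delta U = f(U)$ in $\R^n$ is solved by the bubbles
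\[U_\de(x) = \Big(\frac{\de}{\de^2+|x|^2}\Big)^{\ka}, \quad \de > 0,\]
whose energy is $I_* = (n-2)\int_{\R^n} U_1^{p+1}$. Let $V_{\xi,\de}$ be the function on $M$ obtained by placing $U_\de$ at $\xi \in M$ in conformal normal coordinates and cutting it off; see Definition \ref{defn:bubble}. A family $\{(\xi_i,\de_i)\}_{i=1}^\nu$ is called \emph{$\eta$-interacting} if $\de_i \le \eta$ for all $i$ and
\begin{equation}\label{eq:qij}
q_{ij} := \Big(\frac{\de_i}{\de_j} + \frac{\de_j}{\de_i} + \frac{d_g(\xi_i,\xi_j)^2}{\de_i\de_j}\Big)^{-\ka} \le \eta \quad \text{for all } i \ne j.
\end{equation}
Functions of small deficit are described qualitatively by the theorem of Struwe \cite{St}, complemented by Bahri and Coron \cite{BC}. For the version on manifolds, see \cite{Br1, DHR} and \cite[Theorem A]{CK}.

\begin{thmx}\label{thm:Struwe}
Let $\{u_m\}$ be a bounded sequence of non-negative functions in $H^1(M)$ with $\Gamma(u_m) \to 0$. Along a subsequence, there are a solution $u_0$, an integer $\nu \ge 0$, and $\eta_m$-interacting families $\{(\xi_{i,m},\de_{i,m})\}_{i=1}^\nu$ with $\eta_m \to 0$ such that
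\[\Big\|u_m - u_0 - \sum_{i=1}^\nu V_{\xi_{i,m},\de_{i,m}}\Big\| \to 0 \quad \text{and} \quad I(u_m) \to I(u_0) + \nu I_*.\]
\end{thmx}

On the round sphere, or equivalently in $\R^n$, the speed of this convergence is known. By the works of Ciraolo, Figalli, and Maggi \cite{CFM}, Figalli and Glaudo \cite{FG}, and Deng, Sun, and Wei \cite{DSW}, the distance from $u$ to the sums of bubbles is $O(\zeta(\Gamma(u)))$, where
\begin{equation}\label{eq:zeta}
\zeta(t) = \begin{cases}
t &\text{for } 3 \le n \le 5,\\
t\,(1+|\log t|)^{1/2} &\text{for } n = 6,\\
t^{p/2} &\text{for } n \ge 7.
\end{cases}
\end{equation}
This rate is optimal for two or more bubbles. After the contributions of Aryan \cite{Ar} and De Nitti and K\"onig \cite{DK}, Chen, Kim, and Wei \cite{CKW} obtained the corresponding theorem for fractional Sobolev inequalities of all orders.

On a general manifold the bubbles are no longer solutions. Each of them is affected by the Weyl tensor, the mass, the weak limit $u_0$, and the other bubbles. Moreover, a quantitative theorem that controls the scales $\de_i$ excludes the blow-up of solutions of bounded energy, so it cannot hold in all dimensions. The best result that we know of is due to Chen and Kim \cite{CK}. They treat any number of bubbles for $n \le 5$. For $n \ge 6$ they treat one bubble, in most cases assuming that $M$ is locally conformally flat or that the Weyl tensor is nonzero at the concentration point. Their theorems on bubbling require a positive $u_0$ to be non-degenerate, meaning that $L - f'(u_0)$ is injective. Three problems are left open in \cite[Remark 1.5]{CK}: several bubbles for $n \ge 6$, degenerate $u_0$, and concentration at zeros of the Weyl tensor.

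\medskip
We address the three problems at once. Our hypothesis is the following.
\begin{itemize}
\item[(H)] $(M,g)$ is not conformally diffeomorphic to the round sphere, and at least one of these conditions holds:
\begin{itemize}
\item[(H1)] $n \le 24$;
\item[(H2)] $(M,g)$ is locally conformally flat;
\item[(H3)] the Weyl tensor vanishes nowhere.
\end{itemize}
\end{itemize}
As emphasized in \cite{CK}, the rate depends on what one calls a bubble on $M$. Besides $V_{\xi,\de}$, we use the \emph{corrected bubble} $W_{\xi,\de}$ of Proposition \ref{prop:W}. It is a positive function close to $V_{\xi,\de}$ that solves \eqref{eq:Yamabe} up to $n+1$ Lagrange multipliers. It is defined for all small $\de$ and does not depend on $u$, $u_0$, or $\nu$.

\begin{thm}\label{thm:main}
Assume \textup{(H)}. Let $u_0$ be a solution and let $\nu \ge 0$ be an integer. There are $\eta > 0$, $C > 0$, and $\theta \in (0,1]$, depending only on $(M,g)$, $u_0$, and $\nu$, with the following property. Suppose that $u \in H^1(M)$ satisfies
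\begin{equation}\label{eq:mainc}
\Big\|u - u_0 - \sum_{i=1}^\nu V_{\tilde\xi_i,\tilde\de_i}\Big\| \le \eta
\end{equation}
for an $\eta$-interacting family $\{(\tilde\xi_i,\tilde\de_i)\}_{i=1}^\nu$. Then there exist a family $\{(\xi_i,\de_i)\}_{i=1}^\nu$ and a solution $u_*$, with $\|u_*-u_0\|_{C^2} \le 1$ and $I(u_*) = I(u_0)$, such that
\begin{align}
\Big\|u - u_* - \sum_{i=1}^\nu W_{\xi_i,\de_i}\Big\| &\le C\big(\zeta(\Gamma(u)) + \Gamma(u)^\theta\big), \label{eq:main1}\\
\Big\|u - u_* - \sum_{i=1}^\nu V_{\xi_i,\de_i}\Big\| &\le C\big(\Gamma(u)^{1/2} + \Gamma(u)^\theta\big), \label{eq:main2}\\
\sum_{i=1}^\nu \de_i^{n-2} + \sum_{i \ne j} q_{ij} + \mone_{u_*>0} \sum_{i=1}^\nu \de_i^{\ka} &\le C\,\Gamma(u), \label{eq:main3}\\
\big|I(u) - I(u_*) - \nu I_*\big| &\le C\,\Gamma(u). \label{eq:main4}
\end{align}
If $u_0$ is zero or non-degenerate, then $u_* = u_0$ and $\theta = 1$.
\end{thm}

The exponent $\theta$ is a {\L}ojasiewicz exponent of $u_0$. It is already present when there is no bubble. Together with Theorem \ref{thm:Struwe}, we obtain a global statement.

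\begin{cor}\label{cor:global}
Assume \textup{(H)} and let $E > 0$. There are $C > 0$ and $\theta \in (0,1]$ such that, for every non-negative $u \in H^1(M)$ with $\|u\| \le E$, estimates \eqref{eq:main1}--\eqref{eq:main4} hold for some $\nu \le C$, some family $\{(\xi_i,\de_i)\}_{i=1}^\nu$, and some solution $u_*$ with $\|u_*\|_{C^2} \le C$. If all positive solutions are non-degenerate, then $\theta = 1$.
\end{cor}

For $u > 0$ and $\tilde g = u^{4/(n-2)}g$, the Sobolev inequality bounds $\Gamma(u)$ by a multiple of the $L^{2n/(n+2)}(M,\tilde g)$-norm of $R_{\tilde g} - 4n(n-1)$. So the corollary describes the conformal metrics of bounded energy and almost constant scalar curvature. When $\Gamma(u) = 0$, inequality \eqref{eq:main3} forces $\nu = 0$, and we recover the compactness theorem of Khuri, Marques, and Schoen \cite{KMS} for solutions of bounded energy. The proof also gives a quantitative form of their Weyl vanishing theorem; see Remark \ref{rmk:finer}.

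The rates and the number $24$ are optimal in the following sense.

\begin{thm}\label{thm:sharp}
\textup{(1)} On every $(M,g)$ of positive Yamabe invariant there are non-negative functions $u_m$, satisfying \eqref{eq:mainc} with $u_0 = 0$, $\nu = 2$, and $\eta = \eta_m \to 0$, such that $0 < \Gamma(u_m) \to 0$ and
\[\inf_{\xi_1,\de_1,\xi_2,\de_2} \|u_m - W_{\xi_1,\de_1} - W_{\xi_2,\de_2}\| \ge c\,\zeta(\Gamma(u_m)) \quad \text{for some } c > 0.\]

\noindent \textup{(2)} If $n \le 5$ or $(M,g)$ is locally conformally flat, then $u = W_{\xi,\de}$ satisfies $\Gamma(u) \le C\de^{n-2}$ and $\inf_{\xi',\de'}\|u - V_{\xi',\de'}\| \ge c\,\de^{\ka}$. Hence the exponents $\frac12$ in \eqref{eq:main2} and $n-2$ in \eqref{eq:main3} cannot be improved.

\smallskip \noindent \textup{(3)} For each $n \ge 25$ there is a smooth metric on $\Sp^n$, not conformal to the round one, for which \eqref{eq:main3} and \eqref{eq:main4} both fail with $u_0 = 0$ and $\nu = 1$. They remain false if $C\,\Gamma(u)$ is replaced by any function of $\Gamma(u)$ that vanishes at $0$.
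\end{thm}

Part (1) is deduced from the Euclidean examples of \cite{DSW}, and part (3) from the examples of Brendle \cite{Br3} and Brendle and Marques \cite{BM}. The latter have one bubble and do not contradict \eqref{eq:main1}. We do not decide whether \eqref{eq:main1} alone can fail for $n \ge 25$.

\medskip
Several other works are close to ours. In his proof of the convergence of the Yamabe flow, Brendle \cite{Br1, Br2} bounded the energy from above in terms of the deficit near bubbling configurations. A one-sided bound of this kind does not constrain the scales. Lower bounds for the gradient near sums of bubbles go back to Bahri \cite{Ba}, and were developed for prescribed Morse scalar curvatures by Malchiodi and Mayer \cite{MM}. {\L}ojasiewicz inequalities near simple bubble trees of the $H$-functional are due to Malchiodi, Rupflin, and Sharp \cite{MRS}. For bounded Euclidean domains, see Chen, Kim, and Wei \cite{CKW2} and Jin, Xiong, and Zhou \cite{JXZ}. Stability near Yamabe minimizers, where no bubbling occurs, was proved by Engelstein, Neumayer, and Spolaor \cite{ENS}.

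\medskip \noindent \textbf{Novelty of the proof.}
The idea is to separate the geometry of one bubble from the interaction of many.

\medskip \noindent (1) We first correct each bubble by itself, with a Lyapunov--Schmidt reduction of the type used in \cite{Br3, EPV}. The whole effect of the metric on the bubble is then contained in $n+1$ multipliers. As in \cite{CKW}, an integral representation gives weighted $L^\infty$ bounds, but we need them for one bubble only.

\medskip \noindent (2) The central result is Proposition \ref{prop:sign}. The multiplier attached to dilations is negative and comparable to $\vep^2$, where $\vep$ is the natural bound for the error of $V_{\xi,\de}$. This holds uniformly in $\xi$, even where the vanishing order of the Weyl tensor jumps. The Pohozaev expansion and the quadratic form behind it are those of \cite{KMS}, where they are applied to exact solutions after a sharp pointwise blow-up analysis. We show that $H^1$-estimates and a duality argument suffice, and that the result applies to $W_{\xi,\de}$.

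\medskip \noindent (3) The multi-bubble analysis takes place in $H^1(M)$. It uses neither bubble-trees nor a $C^0$-theory, which were expected to be relevant in \cite{CK}. The function $\zeta$, including the logarithm for $n = 6$, comes from Hardy's inequality. The multipliers and the interactions have the same sign, so a weighted sum of the dilation identities, in the manner of \cite{Ba}, controls all of them together.

\medskip \noindent (4) The weak limit is treated as one more bubble, of scale $1$. Its multipliers are $O(\Gamma(u))$, and the {\L}ojasiewicz--Simon method \cite{Lo, Si} then removes the non-degeneracy assumption.

\medskip
Two deep results are quoted and not reproved: the positivity of the quadratic form of \cite{KMS} (Theorem \ref{thm:KMS}) and the positive mass theorem (Theorem \ref{thm:PMT}).

\medskip \noindent \textbf{Organization of the paper.}
Section \ref{sec:lin} contains the definitions and the linear estimate. Corrected bubbles are constructed in Section \ref{sec:W}, and their dilation multiplier is estimated in Section \ref{sec:sign}. Theorem \ref{thm:main} and Corollary \ref{cor:global} are proved in Section \ref{sec:main}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}. Appendix \ref{sec:appA} concerns the correction term and the mass, and Appendix \ref{sec:appB} the integral estimates.

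\medskip \noindent \textbf{Notations.}

\smallskip \noindent - We write $U = U_1$, $B_r = \{x \in \R^n: |x| < r\}$, and $\la y \ra = \sqrt{1+|y|^2}$. Repeated coordinate indices are summed.

\smallskip \noindent - The symbols $\lesssim$, $\gtrsim$, $\simeq$, and $O(\cdot)$ involve constants that depend only on $(M,g)$, $u_0$, and $\nu$. When we work along a sequence, we drop its index $m$, and $o(\cdot)$ refers to $m \to \infty$.

\smallskip \noindent - $G$ is the Green's function of $L$. It satisfies $G(x,y) \simeq d_g(x,y)^{2-n}$.

\smallskip \noindent - For $s \ge 0$ and $t \in \R$, let $N_s(t) = f(s+t) - f(s) - f'(s)t$. Distinguishing the cases $|t| \le s/2$ and $|t| > s/2$ gives
\begin{equation}\label{eq:N}
|N_s(t)| \lesssim |t|^p + \mone_{p>2}\, s^{p-2}t^2 \quad \text{and} \quad s\,|N_s(t)| \lesssim s^{p-1}t^2 + |t|^{p+1}.
\end{equation}

\smallskip \noindent - We use Hardy's inequality in the form $\|\vph/d_g(\cdot,\xi)\|_{L^2(M)} \lesssim \|\vph\|$, which is uniform in $\xi$.

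\section{The linear estimate}\label{sec:lin}
By \cite[Theorem 5.1]{LP}, for each $\xi \in M$ there is a conformal metric whose determinant in normal coordinates $x$ at $\xi$ is $1 + O(|x|^n)$. The construction is an induction on Taylor coefficients and can be made smooth in $\xi$. We divide this metric near $\xi$ by the $n$-th root of its determinant and keep the coordinates. By Gauss's lemma, the resulting metric $g_\xi = \Lambda_\xi^{4/(n-2)}g$, with $\Lambda_\xi(\xi) = 1$, satisfies
\begin{equation}\label{eq:h}
g_\xi = \exp(h), \quad \operatorname{tr} h = 0, \quad h = O(|x|^2), \quad h_{ij}x_j = O(|x|^{n+1}) \quad \text{in } B_{2\bar r}.
\end{equation}
Here $\bar r \in (0,\frac12)$ is a fixed small number, and all derivatives of $h$ and $\log\Lambda_\xi$ are bounded uniformly in $\xi$. If $M$ is locally conformally flat, we take $h = 0$.

In this chart we represent a function $\vph$ on $M$ by $\vph/\Lambda_\xi$, and a right-hand side $\Theta$ by $\Theta/\Lambda_\xi^p$. By conformal covariance, the nonlinearity $f$ is unchanged, the pairing $\int \Theta\vph\, dv_g$ becomes $\int \Theta\vph\, dx$, and $L$ becomes
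\[L_\xi = -\pa_i\big(g_\xi^{ij}\pa_j\,\cdot\,\big) + \alpha_n R_\xi, \quad \text{where } R_\xi := R_{g_\xi}.\]

\begin{defn}\label{defn:bubble}
Let $Z_\de^0 = \de\pa_\de U_\de$ and $Z_\de^a = -\de\pa_a U_\de$ for $a = 1,\ldots,n$. Fix $Y^0,\ldots,Y^n \in C_c^\infty(B_1)$ with $\int Y^aZ_1^b = \mone_{a=b}$, where $Y^0$ is radial and $Y^a$ is $y_a$ times a fixed radial function for $a \ge 1$. Fix also a radial cut-off $\chi \in C_c^\infty(B_{2\bar r};[0,1])$ with $\chi = 1$ on $B_{\bar r}$. For $\de < \bar r$, we set
\[V_{\xi,\de} = \Lambda_\xi\chi U_\de, \qquad Z_{\xi,\de}^a = \Lambda_\xi\chi Z_\de^a, \qquad Y_{\xi,\de}^a = \Lambda_\xi^p\, \de^{-\frac{n+2}{2}}Y^a(x/\de).\]
For $\de \le 1$, we also introduce the weight
\[\om_{\xi,\de} = \Big(\frac{\de}{\de^2 + d_g(\cdot,\xi)^2}\Big)^\ka \quad \text{on } M.\]
\end{defn}

Omitting the parameters, we have $|Z^a| \lesssim V \lesssim \om$, $|Y^a| \lesssim \om^p$, and $\int_M Y^aZ^b = \mone_{a=b}$. A subscript $i$ refers to the parameters $(\xi_i,\de_i)$, and $r_i := d_g(\cdot,\xi_i)$. The next lemma is proved in Appendix \ref{sec:appB}.

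\begin{lemma}\label{lemma:int}
Let $\de_i,\de_j \in (0,1]$ and $\ell = \de_i + \de_j + d_g(\xi_i,\xi_j)$. For $t \in \{1,1+\frac1n\}$, $K \ge 1$, and $\vph \in H^1(M)$,
\begin{align}
\int_M \om_i^{p+1-t}\om_j^t &\lesssim q_{ij}^t, \label{eq:int1}\\
\int_{\{r_i > K\de_i\}} \om_i^p\om_j &\lesssim q_{ij}\big(K^{-2} + \de_i^2\ell^{-2}\big), \label{eq:int2}\\
\int_{\{\om_j \le \om_i\}} \om_i^{p-1}\om_j|\vph| &\lesssim \zeta(q_{ij})\|\vph\|. \label{eq:int3}
\end{align}
\end{lemma}

Fix a solution $u_0$. If $u_0 = 0$, let $J = \{1,\ldots,\nu\}$. If $u_0 > 0$, let $J = \{0,1,\ldots,\nu\}$, choose any $\xi_0 \in M$, and put $\de_0 = 1$. In that case $\om_0 \simeq 1 \simeq u_0$ and $q_{0i} \simeq \de_i^\ka$, and we let $Y_0^1,\ldots,Y_0^D$ be an $L^2$-orthonormal basis of the kernel of $L - f'(u_0)$. Sums over $(i,a)$ run over $i \in J$ and all corresponding indices $a$.

The following estimate is proved by blow-up, like the spectral inequality in \cite[Section 2]{CKW}.

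\begin{prop}\label{prop:lin}
Consider a sequence of $\eta_m$-interacting families with $\eta_m \to 0$, and functions $\sigma$ such that $\sigma - u_0 - \sum_{i=1}^\nu V_i \to 0$ in $L^{p+1}(M)$. For $m$ large, all $\rho \in H^1(M)$ and all real numbers $c_i^a$ satisfy
\[\|\rho\| + \sum_{i,a}|c_i^a| \lesssim \Big\|L\rho - f'(\sigma)\rho - \sum_{i,a}c_i^aY_i^a\Big\|_{-1} + \sum_{i,a}\Big|\int_M \rho Y_i^a\Big|.\]
\end{prop}
\begin{proof}
Otherwise, along a subsequence, the left-hand side equals $1$, the right-hand side tends to $0$, and each $c_i^a$ has a limit $\bar c_i^a$.

Fix $i \ge 1$. The functions $\de_i^\ka(\chi\rho/\Lambda_{\xi_i})(\de_i\,\cdot)$ are bounded in $\dot H^1(\R^n)$. We may assume that they converge to some $\hat\rho$, weakly in $\dot H^1(\R^n)$ and strongly in $L^s_{\rm loc}$ for $s < p+1$. For $j \in J \setminus \{i\}$, \eqref{eq:int1} gives $\int (\om_i^p\om_j + \om_j^p\om_i) \to 0$. Hence, under this rescaling, $\om_j$ and $\om_j^p$ tend to $0$ in $L^1_{\rm loc}$. In particular, the rescaled $\sigma$ tends to $U$ in $L^s_{\rm loc}$ for $s < p+1$, and the terms $Y_j^a$ disappear. Therefore
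\[-\Delta\hat\rho - f'(U)\hat\rho = \sum_a \bar c_i^aY^a \quad \text{in } \R^n, \qquad \int_{\R^n}\hat\rho\,Y^a = 0 \quad \text{for } a = 0,\ldots,n.\]
Testing with $Z_1^b$ gives $\bar c_i^b = 0$. The kernel of $-\Delta - f'(U)$ in $\dot H^1(\R^n)$ is spanned by $Z_1^0,\ldots,Z_1^n$ \cite{BE}, so $\hat\rho = 0$. The $L^{n/2}$-norm of $\om_i^{p-1}$ on $\{r_i > K\de_i\}$ is $O(K^{-2})$. It follows that $\int_M \om_i^{p-1}\rho^2 \to 0$.

If $0 \in J$, the same argument without rescaling shows that a weak limit $\bar\rho$ of $\rho$ satisfies $(L - f'(u_0))\bar\rho = \sum_a \bar c_0^aY_0^a$ and is orthogonal to all $Y_0^a$. Thus $\bar c_0^a = 0$, $\bar\rho = 0$, and $\int_M \om_0^{p-1}\rho^2 \to 0$.

Finally, testing with $\rho$ gives $\|\rho\|^2 = \int f'(\sigma)\rho^2 + o(1) \lesssim \sum_{i \in J}\int \om_i^{p-1}\rho^2 + o(1) \to 0$. This is a contradiction.
\end{proof}

\section{Corrected bubbles}\label{sec:W}
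Hypothesis (H) is not used in this section. Let $\mcv_k$ be the space of symmetric trace-free matrices $H$ of homogeneous polynomials of degree $k$ with $H_{ij}x_j = 0$, endowed with a rotation-invariant Euclidean norm. By \eqref{eq:h}, the homogeneous Taylor components $H^{(k)}$ of $h$ lie in $\mcv_k$ for $2 \le k \le n-1$.

\begin{defn}\label{defn:eps}
Let $d = \lfloor\ka\rfloor$ and $H = \sum_{k=2}^d H^{(k)}$, so that $H = 0$ for $n \le 5$. We define $A = A(\xi,\de) \ge 0$ and $\vep = \vep(\xi,\de) > 0$ by
\[A^2 = \sum_{k=2}^d |H^{(k)}|^2\de^{2k}|\log\de|^{\mone_{k=\ka}}, \qquad \vep^2 = A^2 + \de^{n-2}.\]
We also put $\mfh(x) = \sum_{k=2}^d |H^{(k)}||x|^k + |x|^{d+1}$ and $\mfr(x) = |x|^{d-1} + \mfh(x)$.
\end{defn}

Note that $\vep \to 0$ as $\de \to 0$, uniformly in $\xi$. The inequalities $U_\de \le \de^\ka|x|^{2-n}$ and $2d+3-n \ge 0$ give $\int_{B_r}|x|^{2d}U_\de^2 \lesssim r\de^{n-2}$. By scaling, $\int_{B_1}(\de+|x|)^{2k}|x|^{-2}U_\de^2 \lesssim \de^{2k}|\log\de|^{\mone_{k=\ka}}$ for $2 \le k \le d$. Hence
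\begin{equation}\label{eq:weights}
\big\||x|^{-1}\mfh\, U_\de\big\|_{L^2(B_{2\bar r})} \lesssim \vep \quad \text{and} \quad \big\||x|\,\mfr\, U_\de\big\|_{L^2(B_r)} \lesssim r^{1/2}\vep \quad \text{for } r \le 2\bar r.
\end{equation}

The scalar curvature of $\exp(h)$ equals $R_1(h) + R_2(h) + O(|h|^2|\nabla^2h| + |h||\nabla h|^2)$, where
\[R_1(h) = \pa_i\pa_jh_{ij}, \qquad R_2(h) = -\pa_i(h_{il}\pa_jh_{jl}) + \tfrac12\pa_ih_{il}\,\pa_jh_{jl} - \tfrac14\pa_lh_{ij}\,\pa_lh_{ij};\]
see \cite[Proposition 26]{Br3}. It is a sum of terms linear in $\nabla^2h$ or quadratic in $\nabla h$, with coefficients analytic in $h$, so this expansion may be differentiated. For $j \le 3$, we have $|x|^j|\nabla^jh| \lesssim \min\{\mfh,|x|^2\}$ and $|x|^j|\nabla^j(h-H)| \lesssim |x|^{d+1}$. Writing $P = \sum_{k=2}^{n-1}R_1(H^{(k)})$, we obtain
\begin{equation}\label{eq:R}
R_\xi = P + R_2(H) + O(\mfh\,\mfr) \quad \text{and} \quad R_\xi = R_1(H) + O(\mfr).
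\end{equation}
The remainders obey the same bounds after $x\cdot\nabla$ is applied. In particular, $R_\xi = P + O(\mfh^2|x|^{-2})$.

For $\widetilde H \in \mcv_k$, we have $x_i\pa_j\widetilde H_{ij} = \pa_j(x_i\widetilde H_{ij}) - \operatorname{tr}\widetilde H = 0$. Two integrations by parts over a ball therefore show that
\begin{equation}\label{eq:orth}
R_1(\widetilde H) \text{ is orthogonal to affine functions on every sphere } \pa B_r.
\end{equation}
Also, $g_\xi^{ij}x_j = x_i + O(|x|^{n+1})$, so
\begin{equation}\label{eq:radial}
(L_\xi + \Delta)(\chi U_\de) = \alpha_nR_\xi\chi U_\de + O(|x|^{n-2}U_\de).
\end{equation}

\begin{lemma}\label{lemma:V}
Let $V = V_{\xi,\de}$ and $Z^a = Z^a_{\xi,\de}$. Then
\[\|LV - f(V)\|_{-1} + \|LZ^a - f'(V)Z^a\|_{-1} \lesssim \vep \quad \text{and} \quad |\la LV - f(V),Z^a\ra| + |I(V) - I_*| \lesssim \vep^2.\]
\end{lemma}
\begin{proof}
Each $\vph \in \{\chi U_\de, \chi Z_\de^a\}$ satisfies $|x|^j|\nabla^j\vph| \lesssim U_\de$ for $j \le 2$. So $|(L_\xi+\Delta)\vph| \lesssim \mfh|x|^{-2}U_\de$. The errors caused by $\chi$ in the Euclidean equations are $O(\de^\ka)$ and are supported in $\{|x| \ge \bar r\}$. The first estimate now follows from Hardy's inequality and \eqref{eq:weights}.

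Since $|x|^{n-2} \le \mfh^2|x|^{-2}$, \eqref{eq:R} and \eqref{eq:radial} show that $LV - f(V)$ is represented by $\alpha_nP\chi U_\de + O(\mfh^2|x|^{-2}U_\de)$. By \eqref{eq:orth}, the first term is orthogonal to $\chi U_\de$ and to all $\chi Z_\de^a$. So the pairings of $LV - f(V)$ with $V$ and $Z^a$ are $O(\vep^2)$, by \eqref{eq:weights}. Finally, $I(V) = \frac12\la LV - f(V),V\ra + \frac1n\int f(V)V = I_* + O(\vep^2)$.
\end{proof}

\begin{prop}\label{prop:W}
There is $\de_* > 0$ such that, for each $\xi \in M$ and $\de \le \de_*$, there exist a smooth positive function $W = W_{\xi,\de}$ and a vector $c = (c^0,\ldots,c^n)$ with
\begin{equation}\label{eq:W}
LW - f(W) = \sum_{a=0}^n c^aY^a, \qquad \int_M (W-V)Y^a = 0 \quad \text{for } a = 0,\ldots,n,
\end{equation}
and with the following properties.
\begin{itemize}
\item[(i)] $W \simeq \om$ and $|\nabla W| \lesssim \om/(\de + d_g(\cdot,\xi))$ on $M$.
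\item[(ii)] $\|W-V\| + \|LZ^0 - f'(W)Z^0\|_{-1} \lesssim \vep$ and $|c| + |I(W) - I_*| \lesssim \vep^2$.
\item[(iii)] If $\xi \to \xi_\infty$ and $\de \to 0$, then $\de^{-\ka}W \to (n-2)|\Sp^{n-1}|\,G(\cdot,\xi_\infty)$ in $C^1_{\rm loc}(M\setminus\{\xi_\infty\})$.
\end{itemize}
\end{prop}
\begin{proof}
Let $d\mu = \om^{p+1}dv_g$, which has bounded total mass. Define
\[\|\vph\|_* = \sup_M|\vph|/\om \quad \text{and} \quad \|\Theta\|_{**} = \|\Theta/\om^p\|_{L^n(\mu)}.\]
Then $\|\Theta\|_{-1} \lesssim \|\Theta\|_{**}$. Interpolation between $L^2(\mu)$ and $L^\infty$ gives
\begin{equation}\label{eq:interp}
\|\om^{p-1}\vph\|_{**} \lesssim \|\vph\|_*^{1-2/n}\|\vph\|^{2/n}.
\end{equation}
The integral representation of $L^{-1}$ yields
\begin{equation}\label{eq:Green}
\|L^{-1}\Theta\|_* \lesssim \|\Theta\|_{**};
\end{equation}
see Appendix \ref{sec:appB}. Let $\bV = L^{-1}f(V)$. Then $\bV \lesssim \om$ by \eqref{eq:Green}. Restricting the integral $\int G(x,y)f(V)(y)$ to the coordinate ball $B_\de$ shows that $\bV \gtrsim \om$. Moreover, $\|\bV - V\| \lesssim \vep$ by Lemma \ref{lemma:V}.

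\step{1} For bounded $\Theta$ and $b \in \R^{n+1}$, consider the problem
\begin{equation}\label{eq:linW}
L\vph - f'(\bV)\vph = \Theta + \sum_a c^aY^a, \qquad \int_M \vph Y^a = b^a.
\end{equation}
We apply Proposition \ref{prop:lin} with $u_0 = 0$ and $\nu = 1$, together with the Fredholm alternative. For $\de$ small, \eqref{eq:linW} has a unique solution $(\vph,c)$, and $\|\vph\| + |c| \lesssim \|\Theta\|_{-1} + |b|$. By elliptic regularity, $\|\vph\|_* < \infty$. Then \eqref{eq:Green} and \eqref{eq:interp} give
\[\|\vph\|_* \lesssim \|\vph\|_*^{1-2/n}\|\vph\|^{2/n} + \|\Theta\|_{**} + |c|.\]
By Young's inequality, $\|\vph\|_* \lesssim \|\Theta\|_{**} + |b|$.

\step{2} The function $W = \bV + \vph$ solves \eqref{eq:W} exactly when $\vph$ solves \eqref{eq:linW} with
\[\Theta = f(\bV) - f(V) + N_{\bV}(\vph), \qquad b^a = \int_M (V - \bV)Y^a.\]
We have $|b| \lesssim \vep$ and $|f(\bV) - f(V)| \lesssim \om^{p-1}|\bV - V|$. The last function is $O(\vep)$ in $H^{-1}(M)$, and it is $O(\vep^{2/n})$ in the $**$-norm by \eqref{eq:interp}. Since $\bV \simeq \om$, functions $\vph, \vph'$ of small $*$-norm satisfy
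\[|N_{\bV}(\vph) - N_{\bV}(\vph')| \lesssim (\|\vph\|_* + \|\vph'\|_*)\,\om^{p-1}|\vph - \vph'|.\]
The contraction principle gives a solution $\vph$, unique in a fixed small ball of the $*$-norm, and $\|\vph\|_* \lesssim \vep^{2/n}$. This defines $W$, and
\begin{equation}\label{eq:Wbar}
W = \big(1 + O(\vep^{2/n})\big)\bV \quad \text{on } M.
\end{equation}
The $H^1$-estimate in Step 1 reads $\|\vph\| + |c| \lesssim \vep + \|\vph\|_*\|\vph\|$. Thus $\|W-V\| + |c| \lesssim \vep$.

\step{3} By \eqref{eq:Wbar}, $W \simeq \om$. Also $|LW| \lesssim \om^p \lesssim \om\,(\de + d_g(\cdot,\xi))^{-2}$, so interior gradient estimates give (i).

Since $|f'(W) - f'(V)|V \lesssim \om^{p-1}|W-V|$, the first half of (ii) follows from Lemma \ref{lemma:V}. Testing \eqref{eq:W} with $Z^a$ gives
\[c^a = \la LV - f(V),Z^a\ra + \la LZ^a - f'(V)Z^a, W-V\ra - \int_M N_V(W-V)Z^a.\]
This is $O(\vep^2)$ by Lemma \ref{lemma:V} and \eqref{eq:N}. Next, $|I(W) - I(V)| \lesssim \Gamma(V)\|W-V\| + \|W-V\|^2 \lesssim \vep^2$, which completes (ii).

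The measures $\de^{-\ka}f(V)\,dv_g$ converge to the Dirac mass at $\xi_\infty$ of weight $\int_{\R^n}f(U) = (n-2)|\Sp^{n-1}|$. Their densities are $O(\de^2)$ away from $\xi_\infty$. So the convergence in (iii) holds locally uniformly, by \eqref{eq:Wbar}, and then in $C^1_{\rm loc}$, by elliptic estimates.
\end{proof}

\section{The dilation multiplier}\label{sec:sign}
The goal of this section is the following lower bound. By Proposition \ref{prop:W}(ii), it is of the best possible order.

\begin{prop}\label{prop:sign}
Assume \textup{(H)}. There is $c_* > 0$ such that $-c^0 \ge c_*\,\vep(\xi,\de)^2$ for all $\xi \in M$ and all sufficiently small $\de$.
\end{prop}

We first state the two external results. For $H^{(k)} \in \mcv_k$ with $2 \le k \le d$, let $\Psi[H^{(k)}]$ be the explicit solution of
\begin{equation}\label{eq:Psi}
\Delta\Psi + f'(U)\Psi = R_1(H^{(k)})\,U \quad \text{in } \R^n, \qquad |\Psi| + \la y\ra|\nabla\Psi| \lesssim |H^{(k)}|\la y\ra^kU,
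\end{equation}
found in \cite[Section 4]{KMS} and recalled in Appendix \ref{sec:appA}. Let $\mcd = 1 + \frac12 y\cdot\nabla$. For $H = \sum_{k=2}^d H^{(k)}$ with $H^{(k)} \in \mcv_k$, and for $\varrho > 1$, set
\begin{equation}\label{eq:P}
\mcp_\varrho(H) = -\int_{B_\varrho}\big(\mcd R_2(H)\big)U^2\,dy - \alpha_n\sum_{k,l=2}^d k\int_{B_\varrho}R_1(H^{(k)})\,\Psi[H^{(l)}]\,U\,dy.
\end{equation}
The terms of bidegree $(k,l)$ converge as $\varrho \to \infty$ if $k+l < n-2$. They grow like $\log\varrho$ if $k = l = \ka$. The limits below constitute the Pohozaev quadratic form of Khuri, Marques, and Schoen. The theorem is \cite[Proposition A.4]{KMS}; see also \cite[Section 4]{BM2}.

\begin{thmx}\label{thm:KMS}
Let $6 \le n \le 24$. Then $\lim_{\varrho\to\infty}\mcp_\varrho$ is positive definite on $\bigoplus_{2 \le k < \ka}\mcv_k$. If $n$ is even, then $\lim_{\varrho\to\infty}\mcp_\varrho/\log\varrho$ is positive definite on $\mcv_\ka$.
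\end{thmx}

\begin{thmx}\label{thm:PMT}
Let $(X,\hat g)$ be a complete scalar-flat manifold of dimension $n \ge 3$ with one end, asymptotically flat of order $\tau > \ka$. Then its ADM mass is positive, unless $(X,\hat g)$ is isometric to $\R^n$.
\end{thmx}

Theorem \ref{thm:PMT} is due to Schoen and Yau \cite{SY1} in low dimensions and to Witten \cite{Wi} for spin manifolds; the locally conformally flat case that we need is in \cite{SY2}. For higher dimensions, see Schoen and Yau \cite{SY3}, Bi, Hao, He, Shi, and Zhu \cite{BHHSZ} ($n \le 19$), and Brendle and Wang \cite{BW} (all $n$). The equality case follows from the inequality by the usual deformation argument; see \cite[Section 10]{LP}.

\begin{lemma}\label{lemma:coer}
Assume \textup{(H)} and let $H_\de(y) = H(\de y)$. There is $\beta > 0$ such that, for each fixed $r > 0$,
\[\mcp_{r/\de}(H_\de) \ge (\beta - o(1))A^2 \quad \text{as } \de \to 0, \text{ uniformly in } \xi.\]
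\end{lemma}
\begin{proof}
If $n \le 5$ or (H2) holds, then $H = 0$. If $6 \le n \le 24$, the claim follows from Theorem \ref{thm:KMS}. Indeed, for even $n$, the terms of bidegree $(k,\ka)$ with $k < \ka$ are $O(|H^{(k)}||H^{(\ka)}|\de^{k+\ka}) = o(A^2)$.

Assume (H3) and $n \ge 25$. Up to a constant factor, $H^{(2)}_{ij}$ is $\mathrm{Weyl}_{ikjl}(\xi)x_kx_l$. It is therefore divergence-free, and $|H^{(2)}| \simeq 1$. Hence $A^2 \simeq \de^4$, $R_1(H^{(2)}) = 0$, and $R_2(H^{(2)}) = -\frac14|\nabla H^{(2)}|^2$. This gives $\mcp_{r/\de}(H_\de) = \frac12\de^4\int_{\R^n}|\nabla H^{(2)}|^2U^2 + o(\de^4)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sign}]
Suppose that the proposition fails. Then there is a sequence $(\xi,\de)$ with
\[\xi \to \xi_\infty, \qquad \de \to 0, \qquad -c^0/\vep^2 \to \lambda \le 0, \qquad \de^{n-2}/\vep^2 \to t \in [0,1].\]
We may assume that the charts converge. Fix $r \in (0,\bar r)$. In this proof, the constants in $O(\cdot)$ and $\lesssim$ are independent of $r$, and $o(\cdot)$ is taken with $r$ fixed.

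In $B_r$, write $w = W/\Lambda_\xi = U_\de + \vph$. By Proposition \ref{prop:W}(ii) and Hardy's inequality,
\begin{equation}\label{eq:phi}
\|\nabla\vph\|_{L^2(B_r)} + \big\||x|^{-1}\vph\big\|_{L^2(B_r)} \lesssim \vep.
\end{equation}

\step{1} \emph{The Pohozaev identity.} We multiply \eqref{eq:W} by $x\cdot\nabla w + \ka w$ and integrate over $B_r$. Since $x\cdot\nabla U_\de + \ka U_\de = -Z_\de^0$, the multiplier terms give $-c^0 + O(|c|\vep) = -c^0 + o(\vep^2)$. Integration by parts on the other side yields
\begin{equation}\label{eq:Poh}
-c^0 = \mci_r + \mcb_r(w) - r\int_{\pa B_r}F(w) + o(\vep^2),
\end{equation}
where, with $\mcd = 1 + \frac12x\cdot\nabla$,
\begin{align}
\mci_r &= -\frac12\int_{B_r}(x\cdot\nabla g_\xi^{ij})\,\pa_iw\,\pa_jw - \alpha_n\int_{B_r}(\mcd R_\xi)\,w^2, \nonumber\\
\mcb_r(w) &= \int_{\pa B_r}\Big[-g_\xi^{ij}\frac{x_i}{r}\pa_jw\,(x\cdot\nabla w + \ka w) + \frac r2\big(g_\xi^{ij}\pa_iw\,\pa_jw + \alpha_nR_\xi w^2\big)\Big]. \label{eq:B}
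\end{align}
Let $\mcg = (n-2)|\Sp^{n-1}|\,G(\cdot,\xi_\infty)/\Lambda_{\xi_\infty}$, and let $b(r) = \mcb_r(\mcg)$, computed with the metric $g_{\xi_\infty}$. By Proposition \ref{prop:W}(iii),
\begin{equation}\label{eq:bdry}
\mcb_r(w) - r\int_{\pa B_r}F(w) = \de^{n-2}\big(b(r) + o(1)\big).
\end{equation}

\step{2} \emph{Expansion of the interior term.} By \eqref{eq:h}, $x\cdot\nabla g_\xi^{ij} = O(|x|^2)$ and $(x\cdot\nabla g_\xi^{ij})x_j = O(|x|^{n+1})$. Since $U_\de$ is radial, the first integral in $\mci_r$ is bounded by a multiple of
\[\int_{B_r}\big(|x|^n|\nabla U_\de|^2 + |x|^2|\nabla\vph|^2\big) \lesssim r^2\vep^2.\]
In the second integral we expand $w^2 = U_\de^2 + 2U_\de\vph + \vph^2$.
\begin{itemize}
\item[-] The term $\vph^2$ contributes $O(r^2\vep^2)$, by \eqref{eq:phi}.
\item[-] For $U_\de^2$ we use the first formula in \eqref{eq:R}. The polynomial $\mcd P$ contributes nothing, by \eqref{eq:orth}. The remainder is $O(\int_{B_r}\mfh\,\mfr\,U_\de^2) = O(r^{1/2}\vep^2)$, by \eqref{eq:weights}.
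\item[-] For $U_\de\vph$ we use the second formula in \eqref{eq:R}. The remainder is $O(\int_{B_r}\mfr\,U_\de|\vph|) = O(r^{1/2}\vep^2)$, by \eqref{eq:weights} and \eqref{eq:phi}.
\end{itemize}
Since $2\mcd R_1(H^{(k)}) = kR_1(H^{(k)})$, we arrive at
\begin{equation}\label{eq:I1}
\mci_r = -\alpha_n\int_{B_r}\big(\mcd R_2(H)\big)U_\de^2 - \alpha_n\int_{B_r}\sum_{k=2}^d kR_1(H^{(k)})U_\de\,\vph + O(r^{1/2}\vep^2).
\end{equation}

\step{3} \emph{Elimination of $\vph$ by duality.} Let $\mca = \Delta + f'(U_\de)$, and define
\[\Psi_k(x) = \de^{k-\ka}\Psi[H^{(k)}](x/\de), \qquad \psi_0 = \sum_{k=2}^d\Psi_k, \qquad \psi_1 = \sum_{k=2}^d k\Psi_k.\]
By \eqref{eq:Psi}, $\mca\Psi_k = R_1(H^{(k)})U_\de$ and $|\Psi_k| + |x||\nabla\Psi_k| \lesssim |H^{(k)}|(\de+|x|)^kU_\de$. The second integral in \eqref{eq:I1} is thus $\int_{B_r}\vph\,\mca\psi_1$.

By \eqref{eq:W}, we have $\mca\vph = (L_\xi+\Delta)w - N_{U_\de}(\vph) - \sum_a c^aY^a_{\xi,\de}/\Lambda_\xi^p$ in $B_r$. So \eqref{eq:radial} and \eqref{eq:R} give
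\[\mca(\vph - \alpha_n\psi_0) = O(\mfr\,U_\de) + (L_\xi+\Delta)\vph - N_{U_\de}(\vph) - \sum_a c^aY^a_{\xi,\de}/\Lambda_\xi^p.\]
We regard the four terms on the right as functionals on $H_0^1(B_r)$, normed by $\|\nabla\cdot\|_{L^2}$. Their norms are, in order,
\begin{itemize}
\item[-] $O(r^{1/2}\vep)$, by Hardy's inequality and \eqref{eq:weights};
\item[-] $O(r^2\vep)$, by \eqref{eq:h} and \eqref{eq:phi};
\item[-] $O(\vep^{\min\{p,2\}})$, by \eqref{eq:N};
\item[-] $O(\vep^2)$, by Proposition \ref{prop:W}(ii).
\end{itemize}
Choose $\chi_r \in C_c^\infty(B_r;[0,1])$ with $\chi_r = 1$ on $B_{r/2}$ and $|\nabla\chi_r| \lesssim 1/r$. The bounds for $\Psi_k$ give $\|\nabla(\chi_r\psi_1)\|_{L^2} \lesssim A \le \vep$. Testing with $\chi_r\psi_1$, we find
\[\int_{B_r}(\vph - \alpha_n\psi_0)\,\mca(\chi_r\psi_1) = O(r^{1/2}\vep^2) + o(\vep^2).\]
To remove the cut-off, note that $\de^\ka\sum_{k \le d}|H^{(k)}| \lesssim A|\log\de|^{-1/2} = o(\vep)$. Hence both $\psi_0$ and $\mca((1-\chi_r)\psi_1)$ are uniformly $o(\vep)$ on $B_r\setminus B_{r/2}$. Together with \eqref{eq:phi}, this shows that
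\[\int_{B_r}\vph\,\mca\psi_1 = \alpha_n\int_{B_r}\psi_0\,\mca\psi_1 + O(r^{1/2}\vep^2) + o(\vep^2).\]
We insert this into \eqref{eq:I1} and substitute $x = \de y$. The result is
\begin{equation}\label{eq:I2}
\mci_r = \alpha_n\mcp_{r/\de}(H_\de) + O(r^{1/2}\vep^2) + o(\vep^2).
\end{equation}

\step{4} \emph{Conclusion.} We combine \eqref{eq:Poh}, \eqref{eq:bdry}, \eqref{eq:I2}, and Lemma \ref{lemma:coer}, divide by $\vep^2$, and pass to the limit. This gives
\[\lambda \ge \alpha_n\beta(1-t) + t\,b(r) - Cr^{1/2} \quad \text{for every } r \in (0,\bar r).\]
If $t = 0$, letting $r \to 0$ shows that $\lambda > 0$. If $t > 0$, then $A^2 = O(\de^{n-2})$, so $H^{(k)} \to 0$ for $2 \le k \le d$. Thus $H = 0$ at $\xi_\infty$, and Lemma \ref{lemma:mass} gives $\lim_{r\to0}b(r) > 0$. Again $\lambda > 0$. Both cases contradict $\lambda \le 0$.
\end{proof}

\section{Quantitative stability estimate}\label{sec:main}
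We now prove Theorem \ref{thm:main}. The exponent $\theta$ will be chosen in Step 1 in terms of $u_0$ alone. It then suffices to consider a sequence $u = u_m$ satisfying \eqref{eq:mainc} with $\eta = \eta_m \to 0$, and to prove the conclusions along a subsequence with a constant independent of $m$. We write $\Gamma = \Gamma(u)$, which is bounded.

\step{1} \emph{The decomposition.} Suppose first that $u_0 > 0$. The map $v \mapsto Lv - f(v)$ is real-analytic from a neighborhood of $u_0$ in $C^{2,1/2}(M)$ to $C^{0,1/2}(M)$. By the implicit function theorem, there are real-analytic maps $z \mapsto (u_z,c_0(z))$, defined near $0 \in \R^D$ and equal to $(u_0,0)$ at $z = 0$, such that
\begin{equation}\label{eq:uz}
Lu_z - f(u_z) = \sum_{a=1}^D c_0^a(z)Y_0^a, \qquad \int_M (u_z - u_0)Y_0^a = z_a.
\end{equation}
The gradient of $z \mapsto I(u_z)$ is $c_0(z)$. So the two {\L}ojasiewicz inequalities \cite{Lo} provide $\theta \in (0,1]$ such that, for small $z$,
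\begin{equation}\label{eq:Loj}
\operatorname{dist}(z,\{c_0 = 0\}) \lesssim |c_0(z)|^\theta \quad \text{and} \quad |I(u_z) - I(u_0)| \lesssim |c_0(z)|.
\end{equation}
We choose $z_a = \int(u - u_0)Y_0^a$, which tends to $0$, and put $W_0 = u_z$, $c_0 = c_0(z)$, and $Z_0^a = \pa u_z/\pa z_a$. If $u_0$ is non-degenerate, this simply means $W_0 = u_0$ and $\theta = 1$. If $u_0 = 0$, the index $0$ is absent and $\theta = 1$.

For each $i \ge 1$ separately, we choose $(\xi_i,\de_i)$ so that
\begin{equation}\label{eq:mod}
\int_M (u - V_i)Y_i^a = 0 \quad \text{for } a = 0,\ldots,n.
\end{equation}
To do this, let $\de_i = e^{s_0}\tilde\de_i$, and let $\xi_i$ have coordinates $\tilde\de_i(s_1,\ldots,s_n)$ in the chart at $\tilde\xi_i$, where $s$ lies in a small closed ball of $\R^{n+1}$. We use a smooth local frame near $\tilde\xi_i$ to define the charts. After rescaling at $(\tilde\xi_i,\tilde\de_i)$, the function $u$ converges weakly to $U$. Hence the left-hand side of \eqref{eq:mod}, which is continuous in $s$, converges uniformly to
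\[\int_{\R^n}(U - U_{(s)})Y^a_{(s)} = -s_a + O(|s|^2),\]
where the subscript $(s)$ denotes the dilation by $e^{s_0}$ followed by the translation by $(s_1,\ldots,s_n)$. By degree theory, \eqref{eq:mod} has a solution $s = o(1)$. The new family is still $o(1)$-interacting, and $\|V_i - V_{\tilde\xi_i,\tilde\de_i}\| \to 0$. Passing to a subsequence and relabeling, we assume that $\de_1 \ge \cdots \ge \de_\nu$.

Let $W_i$, $c_i$, and $\vep_i$ correspond to $(\xi_i,\de_i)$ for $i \ge 1$, and define
\[\sigma = \sum_{i\in J}W_i, \qquad \rho = u - \sigma, \qquad \msq = \sum_{i,j \in J,\ i \ne j}q_{ij}, \qquad \vep^2 = \sum_{i=1}^\nu\vep_i^2.\]
The quantities $\|\rho\|$, $\msq$, $\vep$, and $|c_i|$ all tend to $0$. For every $i \in J$, we have $W_i \simeq \om_i$, $|Z_i^a| \lesssim \om_i$, $|Y_i^a| + |LW_i| \lesssim \om_i^p$, and $\int Y_i^aZ_i^b = \mone_{a=b}$. From \eqref{eq:W}, \eqref{eq:uz}, \eqref{eq:mod}, and \eqref{eq:int1}, we get
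\begin{equation}\label{eq:almost}
\int_M\rho Y_i^a = -\sum_{j \ne i}\int_M W_jY_i^a = O(\msq) \quad \text{for all } i \in J.
\end{equation}

\step{2} \emph{The remainder.} With $\mfe = f(\sigma) - \sum_{i\in J}f(W_i) \ge 0$, we have
\begin{equation}\label{eq:rho}
L\rho - f'(\sigma)\rho + \sum_{i,a}c_i^aY_i^a = \big(Lu - f(u)\big) + \mfe + N_\sigma(\rho).
\end{equation}
Partition $M$ into sets $\Omega_i$, $i \in J$, such that $\om_i = \max_j\om_j$ on $\Omega_i$. On $\Omega_i$, it holds that $\mfe \lesssim \om_i^{p-1}\sum_{j\ne i}\om_j$. So \eqref{eq:int3} gives
\begin{equation}\label{eq:e}
\int_M\mfe\,|\vph| \lesssim \zeta(\msq)\|\vph\| \quad \text{for all } \vph \in H^1(M).
\end{equation}
By \eqref{eq:N}, $\|N_\sigma(\rho)\|_{-1} = o(\|\rho\|)$. Proposition \ref{prop:lin} and \eqref{eq:almost} now yield
\begin{equation}\label{eq:rhoest}
\|\rho\| \lesssim \Gamma + \zeta(\msq).
\end{equation}

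\step{3} \emph{Scales and interactions.} We claim that
\begin{equation}\label{eq:key}
\vep^2 + \msq \lesssim \Gamma.
\end{equation}
We test \eqref{eq:rho} with $Z_i^a$. The multiplier terms give $c_i^a + o(\msq)$, by \eqref{eq:int1}. The non-negative functions $(f'(\sigma) - f'(W_i))W_i$, $i \in J$, add up to $p\,\mfe$. So \eqref{eq:e} bounds $\int(f'(\sigma) - f'(W_i))Z_i^a\rho$ by a multiple of $\zeta(\msq)\|\rho\|$. By \eqref{eq:N}, $\int N_\sigma(\rho)Z_i^a = O(\|\rho\|^2)$. Since $\zeta(\msq)^2 = o(\msq)$, we conclude from \eqref{eq:rhoest} that
\begin{equation}\label{eq:test}
-c_i^a + \int_M\mfe\,Z_i^a = \la LZ_i^a - f'(W_i)Z_i^a,\rho\ra + O(\Gamma) + o(\msq).
\end{equation}
Let $i \ge 1$ and $a = 0$. By Proposition \ref{prop:W}(ii), the pairing on the right is $O(\vep\Gamma + \vep\zeta(\msq))$, and $\vep\zeta(\msq) = o(\vep^2 + \msq)$. Thus
\begin{equation}\label{eq:test0}
-c_i^0 + \int_M\mfe\,Z_i^0 = O(\Gamma) + o(\vep^2 + \msq) \quad \text{for } i = 1,\ldots,\nu.
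\end{equation}

\begin{lemma}\label{lemma:T}
For $i \ge 1$ and $j \in J\setminus\{i\}$, let $\mct_{ij} = \int_M f'(W_i)Z_i^0W_j$. Then
\[\int_M\mfe\,Z_i^0 = \sum_{j\ne i}\mct_{ij} + o(\msq).\]
Moreover, there are $C_1, C_2 > 0$ such that, for $m$ large, $|\mct_{ij}| \le C_1q_{ij}$ for all $j \ne i$, and $\mct_{ij} \ge C_2^{-1}q_{ij}$ for $j < i$.
\end{lemma}
\begin{proof}
Let $t = 1+\frac1n \le \min\{p,2\}$ and $\Xi = \big|\mfe - f'(W_i)\sum_{j\ne i}W_j\big|\,|Z_i^0|$. On $\Omega_i$, Taylor's formula gives $\Xi \lesssim \sum_{j\ne i}(\om_i^{p-1}\om_j^2 + \om_i\om_j^p)$. On $\Omega_k$ with $k \ne i$, we have $\Xi \lesssim \om_k^{p-1}\om_i\sum_{j\ne k}\om_j + \om_i^p\om_k$. In either case, $\Xi \lesssim \sum_{j \ne k}\om_k^{p+1-t}\om_j^t$ on $\Omega_k$. By \eqref{eq:int1}, $\int\Xi \lesssim \msq^t = o(\msq)$, and also $|\mct_{ij}| \lesssim q_{ij}$.

Let $j < i$, so that $\de_i \le \de_j$, and let $\ell$ be as in Lemma \ref{lemma:int}. Then $(\de_i/\ell)^2 \le \de_i\de_j/\ell^2 \to 0$ and $\ell \simeq \de_j + d_g(\xi_i,\xi_j)$. Fix $K \ge 1$. By Proposition \ref{prop:W}(i), or by the $C^1$-bound for $W_0$ when $j = 0$,
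\[W_j = (1+o(1))W_j(\xi_i) \quad \text{on } \{r_i \le K\de_i\}, \qquad W_j(\xi_i) \simeq q_{ij}\de_i^{-\ka}.\]
The rescaled $W_i$ converges to $U$ in $L^{p+1}_{\rm loc}$. With \eqref{eq:int2}, we obtain
\[\mct_{ij} = \de_i^\ka W_j(\xi_i)\int_{B_K}f'(U)Z_1^0 + q_{ij}\big(O(K^{-2}) + o(1)\big).\]
As $K \to \infty$, the integral tends to $\pa_\de|_{\de=1}\int_{\R^n}f(U_\de) = \ka\int_{\R^n}f(U) > 0$. A large fixed $K$ gives the lower bound.
\end{proof}

Let $T = 1 + 2C_1C_2$. We multiply \eqref{eq:test0} by $T^i$ and sum over $i = 1,\ldots,\nu$. A pair $j < i$ contributes $T^i\mct_{ij} + T^j\mct_{ji}$, where the second term is absent if $j = 0$. By Lemma \ref{lemma:T}, this contribution is at least $T^i(C_2^{-1} - C_1/T)q_{ij} \ge q_{ij}/(2C_2)$. By Proposition \ref{prop:sign}, $-c_i^0 \ge c_*\vep_i^2$. Therefore $\vep^2 + \msq \lesssim \Gamma + o(\vep^2+\msq)$, which proves \eqref{eq:key}.

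\step{4} \emph{Conclusion.} Suppose that $u_0 > 0$. Differentiating \eqref{eq:uz} shows that $LZ_0^a - f'(W_0)Z_0^a$ is a linear combination of the $Y_0^b$ with bounded coefficients. Its pairing with $\rho$ is $O(\msq)$, by \eqref{eq:almost}. Also, $\int\mfe\,Z_0^a = O(\msq)$, because $\mfe\,\om_0 \lesssim \sum_{k \ne j}\om_k^p\om_j$. So \eqref{eq:test} and \eqref{eq:key} give $|c_0| \lesssim \Gamma$. By \eqref{eq:Loj}, a zero $z_*$ of $c_0(\cdot)$ nearest to $z$ yields a positive solution $u_* = u_{z_*}$ such that $u_* \to u_0$ in $C^2(M)$ and
\begin{equation}\label{eq:body}
\|W_0 - u_*\| \lesssim \Gamma^\theta, \qquad I(u_*) = I(u_0), \qquad |I(W_0) - I(u_0)| \lesssim \Gamma.
\end{equation}
If $u_0 = 0$, we put $u_* = 0$.

Now \eqref{eq:main3} is contained in \eqref{eq:key}. By \eqref{eq:rhoest} and \eqref{eq:key}, $\|\rho\| \lesssim \zeta(\Gamma)$, and \eqref{eq:body} gives \eqref{eq:main1}. Since $\|W_i - V_i\| \lesssim \vep_i \lesssim \Gamma^{1/2}$ and $\zeta(\Gamma) \lesssim \Gamma^{1/2}$, we also get \eqref{eq:main2}.

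For the energy, note that $\Gamma(\sigma) \lesssim \|\mfe\|_{-1} + \sum_i|c_i| \lesssim \zeta(\Gamma)$. Hence
\[|I(u) - I(\sigma)| \lesssim \Gamma(\sigma)\|\rho\| + \|\rho\|^2 \lesssim \Gamma.\]
Furthermore,
\[I(\sigma) - \sum_{i\in J}I(W_i) = \sum_{i<j}\int_M W_jLW_i - \int_M\Big(F(\sigma) - \sum_{i\in J}F(W_i)\Big) = O\Big(\sum_{i \ne j}\int_M\om_i^p\om_j\Big) = O(\Gamma).\]
Finally, $I(W_i) = I_* + O(\vep_i^2)$ for $i \ge 1$. Together with \eqref{eq:key} and \eqref{eq:body}, this proves \eqref{eq:main4}, and Theorem \ref{thm:main} follows. \qed

\begin{rmk}\label{rmk:finer}
Estimates \eqref{eq:rhoest} and \eqref{eq:key} contain more than the theorem states. The bound $A(\xi_i,\de_i)^2 \lesssim \Gamma$ controls, at each center, the Taylor coefficients of the metric that determine the Weyl tensor up to order $d-2$. For example, suppose that $n \ge 7$, $\nu = 1$, $u_0 > 0$ is non-degenerate, and the Weyl tensor is bounded away from zero near $\xi_1$. Then $\de_1^4 \lesssim \Gamma$, and \eqref{eq:rhoest} gives $\|\rho\| \lesssim \Gamma + \Gamma^{(n+2)/16}$. For $n \ge 11$, these are the exponents found in \cite{CK}.
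\end{rmk}

\begin{proof}[Proof of Corollary \ref{cor:global}]
Suppose that for each $m$ there is a non-negative $u_m$ with $\|u_m\| \le E$ for which the conclusion fails with $C = m$ and $\theta = 1/m$. Then $\Gamma(u_m) \to 0$, since otherwise $u_* = 0$ and $\nu = 0$ would work for some large $m$. By Theorem \ref{thm:Struwe}, a subsequence satisfies \eqref{eq:mainc} with a fixed $u_0$, a fixed $\nu$, and $\eta_m \to 0$. Theorem \ref{thm:main} gives a contradiction for $m$ large. If all positive solutions are non-degenerate, the same argument applies with $\theta = 1$.
\end{proof}

\section{Optimality}\label{sec:sharp}
We prove the three parts of Theorem \ref{thm:sharp} in turn.

\medskip \noindent (1) Let $n \ge 6$, and let $\Gamma_0(v) = \|\Delta v + f(v)\|_{\dot H^{-1}(\R^n)}$. By \cite[Section 7]{DSW}, there are $v = v_m \in \dot H^1(\R^n)$ with the following properties. Their distance to a sum of two bubbles, whose interaction tends to $0$, is $o(1)$; the numbers $\gamma_m = \Gamma_0(v)$ are positive and tend to $0$; and the distance from $v$ to every sum of two bubbles is at least $c\,\zeta(\gamma_m)$.

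The negative part $v_-$ is small in $L^{p+1}$, so testing with it gives $\|\nabla v_-\|_{L^2} \lesssim \gamma_m = o(\zeta(\gamma_m))$. Also, $\Gamma_0$ is Lipschitz on bounded sets. We may therefore replace $v$ by a non-negative function in $C_c^\infty(\R^n)$, with $\Gamma_0(v) \lesssim \gamma_m$ and with the same lower bound for the distance, up to a constant. By comparison of the norms, this lower bound also holds for sums of fewer than two bubbles.

Fix $m$ and $\xi \in M$. For small $s > 0$, put $v^s = \Lambda_\xi\, s^{-\ka}v(x/s)$ on $M$. Then $\limsup_{s\to0}\Gamma(v^s) \lesssim \gamma_m$. Consider any corrected bubbles $W_1, W_2$ depending on $s$, and rescale by $\vph \mapsto s^\ka(\chi\vph/\Lambda_\xi)(s\,\cdot)$. This map is uniformly bounded from $H^1(M)$ to $\dot H^1(\R^n)$, and it sends $v^s$ to $v$. Along a subsequence, each rescaled $W_i$ converges weakly. The limit is a Euclidean bubble if the interaction of $(\xi_i,\de_i)$ with $(\xi,s)$ stays away from $0$, and it is $0$ otherwise, by \eqref{eq:int1}. Weak lower semicontinuity gives
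\[\liminf_{s\to0}\ \inf_{W_1,W_2}\|v^s - W_1 - W_2\| \gtrsim \zeta(\gamma_m).\]
We take $u_m = v^s$ with $s$ small enough in terms of $m$. Since $u_m$ is nonzero and vanishes on an open set, $\Gamma(u_m) > 0$.

For $n \le 5$, let $u = s + V_1 + V_2$, where $s > 0$ is a small constant and $\de_1,\de_2,q_{12} \to 0$. Then $\limsup\Gamma(u) \lesssim s$ and $u \rightharpoonup s$. A weak limit of sums $W_1 + W_2$ is either $0$ or has $L^{p+1}$-norm $\gtrsim 1$, by Proposition \ref{prop:W}(i). So the distance from $u$ to these sums is eventually $\gtrsim s$, and we conclude by a diagonal argument. Here $\Gamma(u) > 0$, because $u$ cannot solve \eqref{eq:Yamabe} on the open set where it equals the small constant $s$, unless $\alpha_nR_g\,s = f(s)$ there, and we may choose $s$ to avoid this.

\medskip \noindent (2) Here $H = 0$, so $\Gamma(W_{\xi,\de}) \lesssim |c| \lesssim \de^{n-2}$. On the other hand, $W_{\xi,\de} \gtrsim \de^\ka$ on all of $M$, while each $V_{\xi',\de'}$ vanishes on a set of volume $\gtrsim 1$. Finally, a bubble that is close to $W_{\xi,\de}$ in $H^1(M)$ has scale comparable to $\de$.

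\medskip \noindent (3) By \cite{Br3, BM}, for each $n \ge 25$ there are a smooth metric on $\Sp^n$ that is not conformally flat and positive solutions $u_m$ with $\sup u_m \to \infty$, whose Yamabe quotients are less than that of the round sphere and converge to it. In our normalization, $I(u_m) < I_*$ and $I(u_m) \to I_*$. A sequence of solutions that converges strongly in $H^1$ is uniformly bounded, by elliptic regularity. So Theorem \ref{thm:Struwe} applies with $\nu \ge 1$, and the energy identity forces $\nu = 1$ and $u_0 = 0$. Thus $u_m$ satisfies \eqref{eq:mainc} with $\eta_m \to 0$, and $\Gamma(u_m) = 0$. The left-hand sides of \eqref{eq:main3} and \eqref{eq:main4} are nevertheless positive. \qed

\appendix
\section{Auxiliary results}\label{sec:appA}
\subsection{The correction term}
We recall from \cite{KMS} how \eqref{eq:Psi} is solved. For $\Psi = \la y\ra^{-n}S$, the equation becomes
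\[\la y\ra^2\Delta S - 2n\,y\cdot\nabla S + 2nS = \la y\ra^4R_1(H^{(k)}).\]
By \eqref{eq:orth}, the right-hand side lies in the span of the polynomials $|y|^{2j}P_l$, where $P_l$ is a homogeneous harmonic polynomial of degree $l \ge 2$ and $2j+l \le k+2$. The operator on the left maps $|y|^{2j}P_l$ to $(2j-n)(2j+2l-2)|y|^{2j}P_l$ plus a multiple of $|y|^{2j-2}P_l$. Since $2j \le k < n$, it is invertible on this span. This defines $S$, of degree at most $k+2$, and the bounds in \eqref{eq:Psi} follow. By \eqref{eq:orth}, adding a combination of the $Z_1^a$ to $\Psi$ does not change $\mcp_\varrho$.

\subsection{The boundary term and the mass}
The next lemma is a version of the identification of the mass in \cite{KMS, Br2}.

\begin{lemma}\label{lemma:mass}
Suppose that $(M,g)$ is not conformally diffeomorphic to the round sphere and that $H = 0$ at $\xi$. Let $\mcg = (n-2)|\Sp^{n-1}|\,G(\cdot,\xi)/\Lambda_\xi$. Then $\lim_{r\to0}\mcb_r(\mcg)$ exists and is positive.
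\end{lemma}
\begin{proof}
We have $h = O(|x|^{d+1})$ and $R_\xi = O(|x|^{d-1})$. So $\gamma = \mcg - |x|^{2-n}$ satisfies $L_\xi\gamma = O(|x|^{d+1-n})$ near $0$, in the sense of distributions. The Green's representation gives $\gamma = O(|x|^{d+3-n}|\log|x||)$. Put $\tau = d + \frac34 > \ka$. By Schauder estimates, $|\nabla^j\gamma| \lesssim |x|^{\tau+2-n-j}$ for $j \le 3$. Let $\bar\gamma(r)$ be the mean of $\gamma$ over $\pa B_r$.

We insert $\mcg = |x|^{2-n} + \gamma$ into \eqref{eq:B}. The terms quadratic in $\gamma$ are $O(r^{2\tau+2-n}) = o(1)$. In the other gradient terms, $g_\xi^{ij}$ acts on a radial vector, so it may be replaced by the identity matrix with an error $O(r^2)$. The mean of $R_\xi$ over $\pa B_r$ is $O(r^{2d})$, by \eqref{eq:R} and \eqref{eq:orth}. So the curvature term is $O(r^{2d+4-n} + r^{2\tau+2-n}) = o(1)$. Among the remaining Euclidean terms, those not involving $\gamma$ cancel, and the others give
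\begin{equation}\label{eq:Bmass}
\mcb_r(\mcg) = \ka|\Sp^{n-1}|\big(r\bar\gamma'(r) + (n-2)\bar\gamma(r)\big) + o(1) \quad \text{as } r \to 0.
\end{equation}

The metric $\hat g = \mcg^{4/(n-2)}g_\xi$ on $M\setminus\{\xi\}$ is complete and scalar-flat. In the coordinates $y = x/|x|^2$, it reads $\hat g = \Phi^{4/(n-2)}\exp(\tilde h)$. Here $\Phi = 1 + |x|^{n-2}\gamma$, and $\tilde h$ is $h$ conjugated by the reflection in $x^\perp$. Thus $\hat g$ is asymptotically flat of order $\tau$, and its mass is well defined \cite{Bar}. Since $\operatorname{tr}\tilde h = 0$ and $\tilde h_{ij}y_j = O(|y|^{1-n})$, the ADM integrand is
\[\frac{y_i}{|y|}\big(\pa_j\hat g_{ij} - \pa_i\hat g_{jj}\big) = -\frac{4(n-1)}{n-2}\,\frac{y}{|y|}\cdot\nabla\Phi + O\big(|y|^{-n-1} + |y|^{-2\tau-1}\big).\]
Integrating over $\{|y| = 1/r\}$, we see that the mass is a positive multiple of $\lim_{r\to0}(r\bar\gamma'(r) + (n-2)\bar\gamma(r))$. If $\hat g$ were Euclidean, then $M$ would be conformally diffeomorphic to the round sphere. The lemma follows from Theorem \ref{thm:PMT} and \eqref{eq:Bmass}.
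\end{proof}

\section{Technical computations}\label{sec:appB}
\subsection{Derivation of \eqref{eq:Green}}
We first claim that, for $0 < \alpha < n$,
\begin{equation}\label{eq:conv}
\int_M d_g(x,y)^{-\alpha}\,\om(y)^{\frac{2n-\alpha}{n-2}}\,dv_g(y) \lesssim \om(x)^{\frac{\alpha}{n-2}}.
\end{equation}
Let $s = \de + d_g(x,\xi)$, so that the right-hand side is comparable to $\de^{\alpha/2}s^{-\alpha}$. The region $\{d_g(x,y) \ge s/2\}$ contributes $O(s^{-\alpha}\int\om^{(2n-\alpha)/(n-2)}) = O(\de^{\alpha/2}s^{-\alpha})$. In the remaining region, $\de + d_g(y,\xi) \ge s/2$, so its contribution is $O(\de^{n-\alpha/2}s^{\alpha-2n}s^{n-\alpha})$. This is $O(\de^{\alpha/2}s^{-\alpha})$, because $\de \le s$. The claim follows.

Now let $t = \frac{n}{n-1}$. H\"older's inequality with respect to $\mu$, and \eqref{eq:conv} with $\alpha = (n-2)t$, give
\[|L^{-1}\Theta(x)| \lesssim \|\Theta\|_{**}\Big(\int_M d_g(x,y)^{-(n-2)t}\om(y)^{p+1-t}\,dv_g(y)\Big)^{1/t} \lesssim \|\Theta\|_{**}\,\om(x).\]

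\subsection{Proof of Lemma \ref{lemma:int}}
Write $q = q_{ij} \simeq (\de_i\de_j/\ell^2)^\ka$. Split $M$ into $M_1 = \{\de_j + r_j \ge \ell/2\}$ and its complement $M_2$. By the triangle inequality, $\de_i + r_i \ge \ell/2$ on $M_2$. Hence
\begin{equation}\label{eq:regions}
\om_j \lesssim q\,\de_i^{-\ka} \quad \text{on } M_1, \qquad \om_i \lesssim q\,\de_j^{-\ka} \simeq (\de_i/\ell^2)^\ka \quad \text{on } M_2.
\end{equation}
Since $(n-2)t < n < (n-2)(p+1-t)$, we obtain
\begin{align*}
\int_{M_1}\om_i^{p+1-t}\om_j^t &\lesssim q^t\de_i^{-t\ka}\int_M\om_i^{p+1-t} \lesssim q^t,\\
\int_{M_2}\om_i^{p+1-t}\om_j^t &\lesssim (\de_i/\ell^2)^{n-t\ka}\,\de_j^{t\ka}\ell^{n-2t\ka} \simeq q^t(\de_i/\ell)^{n-2t\ka}.
\end{align*}
This proves \eqref{eq:int1}. Taking $t = 1$ and using $\int_{\{r_i > K\de_i\}}\om_i^p \lesssim \de_i^\ka K^{-2}$ gives \eqref{eq:int2}.

For \eqref{eq:int3}, let $\Theta = \om_i^{p-1}\om_j\mone_{\om_j\le\om_i}$ and $S = q^{-1/(n-2)}$. We apply Hardy's inequality centered at $\xi_i$ on $M_1$, and centered at $\xi_j$ on $M_2$. It is then enough to bound $\int_{M_1}r_i^2\Theta^2$ and $\int_{M_2}r_j^2\Theta^2$ by a multiple of $\zeta(q)^2$.

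On $M_1$, we have $\Theta \lesssim \om_i^{p-1}\min\{q\de_i^{-\ka},\om_i\}$. In the variable $s = 1 + r_i/\de_i$, this gives
\[\int_{M_1}r_i^2\Theta^2 \lesssim q^2\int_1^Ss^{n-7}\,ds + \int_S^\infty s^{-n-3}\,ds \lesssim \zeta(q)^2.\]
On $M_2 \cap \{\om_j \le \om_i\}$, we use $s = 1 + r_j/\de_j$. By \eqref{eq:regions}, $\om_j \le \om_i \lesssim q\de_j^{-\ka}$ there, so $s \gtrsim S$. Also, $s \le \ell/\de_j \le \ell^2/(\de_i\de_j) \simeq S^2$. Since $\om_i^{p-1} \lesssim S^{-4}\de_j^{-2}$ on $M_2$, we find
\[\int_{M_2}r_j^2\Theta^2 \lesssim S^{-8}\int_{cS}^{CS^2}s^{5-n}\,ds \lesssim \begin{cases}
S^{4-2n} = q^2 &\text{for } n \le 5,\\
S^{-8}(1+\log S) \simeq q^2(1+|\log q|) &\text{for } n = 6,\\
S^{-n-2} = q^p &\text{for } n \ge 7.
\end{cases}\]
In each case the bound is $\zeta(q)^2$. \qed

\end{document}
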